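\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{pf}{\noindent{\sc Proof:} }{\hfill$\Box$\medskip}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\begin{document}

\begin{center}
{\bf The strong Franchetta theorem for Severi varieties and Hurwitz schemes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} {\em We prove that every rationally determined line bundle on the normalization of the general nodal plane curve of degree $d$ and geometric genus $g\ge1$ is an integral combination of the canonical bundle and the hyperplane bundle. There is no other restriction on $d$ and $g$. We prove the corresponding statement for the general $d$-sheeted cover of $\PP^1$, again in every degree and genus.}

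\begin{center}{\bf Notation and conventions}\end{center}
\noindent
The ground field is $\CC$.\\
$S$ : total space of $\cO_{\PP^1}(e)$, $e\ge1$, with coordinates $x$ on the base and $y$ on the fiber. For $e=1$ it is $\PP^2$ minus a point.\\
Degree : the degree over $\PP^1$. A complete curve of degree $d$ in $S$ has an equation $y^d+a_1(x)y^{d-1}+\dots+a_d(x)=0$ with $\deg a_i\le ie$.\\
$p(d)=e\binom d2-d+1$ : arithmetic genus of such a curve.\\
Line : a curve of degree $1$. Two general lines meet in $e$ points.\\
Translation : an automorphism $y\mapsto y+q(x)$ of $S$, with $\deg q\le e$.\\
$V_{d,g}$ : Severi variety of integral nodal curves in $S$ of degree $d$ and geometric genus $g$.\\
$N_{d,g}$ : group of rational sections of the relative Picard scheme of the family of normalizations over $V_{d,g}$, written additively.\\
$K,L\in N_{d,g}$ : the canonical bundle and the pull back of $\cO_{\PP^1}(1)$.\\
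$\Pic^0$ : line bundles of degree zero on every component. For a family of nodal curves this is a separated semiabelian scheme.

\section{Introduction}

Franchetta's problem asks which line bundles can be chosen rationally on the members of a family of curves. Over the moduli space of curves the only ones are the powers of the canonical bundle. This was deduced from Harer's theorem \cite{Har} in \cite{AC2}. The strong form, which concerns rational sections of the Picard scheme, is due to Mestrano \cite{Me} and Kouvidakis \cite{K1}; see \cite{Sc} for arbitrary characteristic. These results underlie Kouvidakis' calculation \cite{K2} of the Picard group of the Hilbert scheme of curves of degree $d\ge 2g+1$. That paper closes by turning to Severi varieties and Hurwitz schemes, with $d$ large compared to $g$.

A family of curves in projective space carries a second natural bundle, $\cO(1)$. The question whether these two generate all the others goes back to Enriques and Franchetta; see \cite{Ci} and \cite[Ch.~1]{HM}, and \cite{DH} for the companion problem on the Picard group of the Severi variety itself. Ciliberto \cite{Ci} answered it for families with general moduli, under a positivity assumption on the Brill--Noether number. Woolf \cite{Wo1,Wo2} treated complete linear systems, in particular smooth plane curves. The trigonal case is studied in \cite{GV}. Plane curves of degree $d$ have general moduli only for $g\le\frac32(d-2)$, and are smooth only for $g=\binom{d-1}2$, so these results leave out most Severi varieties. For Hurwitz spaces, Wen \cite{We} has recently shown that the Picard group of the base is torsion. Our subject is the Picard group of the generic fiber.

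We show that for every $e$, $d$ and $1\le g\le p(d)$,
\[
N_{d,g}=\Z K+\Z L .
\]
This is Theorem \ref{main}. The case $e=1$ is that of plane curves. Taking $e$ large gives the result for all Hurwitz schemes, Theorem \ref{hurwitz}. As consequences we find the Picard groups of the powers of the generic curve, and the powers of the Poincar\'e bundle which exist over it.

The proof does not use Harer's theorem. In Section 2 we show that a class $\nu\in N_{d,g}$, corrected by a combination of $K$ and $L$, has degree zero on all components of a large supply of degenerate curves. In Section 3 we show, by induction on $d$, that it is then trivial on the components of those which contain a line. In Section 4 we construct complete two-dimensional families in which such curves form an ample divisor. The Hodge index theorem then forces $\nu$ to be torsion, and Section 5 disposes of the torsion. Degeneration to unions of lines is the method of Severi and Harris \cite{Ha}. The splitting off of a line in Section 4, and the dimension count which controls it, are modelled on Caporaso and Harris \cite{CH}.

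\section{Degree calculations}

Three known results will be needed.
\begin{enumerate}
\item For $0\le g\le p(d)$, the integral curves in $S$ of degree $d$ and geometric genus $g$ form an irreducible family of dimension $(e+2)d+g-1$, in which $V_{d,g}$ is dense. See \cite{Ha}, \cite{Ty} and \cite[Theorem B]{DS}.
\item The monodromy of the general hyperplane section of an integral projective curve is the full symmetric group \cite[III.1]{ACGH}. The functions $1,x,\dots,x^e,y$ embed $S$ in $\PP^{e+1}$, and the general hyperplane sections are lines. So the monodromy of the intersection of a fixed line with the translates of an integral curve is the full symmetric group.
\item Stable maps to a projective scheme, with fixed numerical invariants, form a proper Deligne--Mumford stack \cite{FP}. So do {\em branchcurves}, that is, finite maps from reduced curves \cite{AK}.
\end{enumerate}

We begin with a partial compactification of $V_{d,g}$. Let $C$ be a connected reduced projective curve of arithmetic genus $g$ with only nodes, cusps and tacnodes. Let $f:C\to S$ be a map such that $f_*[C]$ is a reduced curve of degree $d$. Assume that $f$ is either finite or a stable map.

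\begin{defi}
{\rm A {\em conormal form} is a global section of the kernel of the natural map $f^*\Omega_S\otimes\omega_C\to\omega_C^{\otimes2}$. The pair $(C,f)$ is a {\em good curve} if every conormal form is zero.}
\end{defi}

Let $C_i$ be the normalization of a component of degree $d_i>0$, and $R_i$ the ramification divisor of $C_i\to S$. A conormal form $\eta$ gives a meromorphic section of $f^*K_S(R_i)$ on $C_i$. Since $K_S$ is the pull back of $\cO(-e-2)$,
\begin{equation}\label{test}
\deg R_i+(\hbox{total order of the poles})<(e+2)d_i
\quad\Longrightarrow\quad \eta|_{C_i}=0 .
\end{equation}
The pole has order at most $1$ on a branch of a node, and at most $2$ on a branch of a tacnode. There is no pole at a node whose branches are immersed with distinct tangents, because the value of $\eta$ there is conormal to both.

\begin{lem}\label{good}
The good curves form a smooth irreducible algebraic space $\mathcal M$, not necessarily separated, in which $V_{d,g}$ is open and dense. The singular points of a good curve can be deformed independently and arbitrarily in $\mathcal M$. The total space of the universal curve is smooth.
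\end{lem}
\begin{pf}
Goodness is open by semicontinuity. A connected contracted subcurve of positive genus would carry a conormal form. So contracted subcurves are trees of rational curves, and good curves have no automorphisms.

By duality, goodness means that $H^1(T_C)\to H^1(f^*T_S)$ is onto, where $T_C=\mathcal Hom(\Omega_C,\cO_C)$. Across a small extension of Artin rings, any lift of the deformations of the singular points comes from a lift of $C$. The obstruction to lifting $f$ lies in $H^1(f^*T_S)$, and we remove it by changing the lift of $C$ by an element of $H^1(T_C)$. Hence $\mathcal M$ is smooth over the product of the versal deformation spaces of the singularities, and has dimension $(e+2)d+g-1$. These versal families have smooth total spaces. Density and irreducibility follow from result 1.
\end{pf}

An {\em arrangement} is a connected partial normalization, of genus $g$, of a nodal union of $d$ lines. Its dual graph can be any connected loopless graph with $d$ vertices, first Betti number $g$, and at most $e$ edges between two vertices. We shall also use {\em arrangements with triple points}. Here the lines are pairwise transverse, their union has one or two triple points, and at each of these the three branches are attached to a contracted $\PP^1$. All these curves are good by (\ref{test}).

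A {\em type} $\tau$ is a list $(d_i,g_i,k_i)$, $1\le i\le m$, with
\[
\sum d_i=d-1,\qquad \sum(g_i+k_i-1)=g,\qquad 0\le g_i\le p(d_i),\qquad 1\le k_i\le ed_i .
\]
Let $\Sigma_\tau$ parametrize a line $\ell$, curves $Y_i\in V_{d_i,g_i}$ such that $\ell\cup\bigcup Y_i$ is nodal, and subsets $E_i\subset\ell\cap Y_i$ of size $k_i$. Gluing the normalization of $Y_i$ to $\ell$ along $E_i$ gives a good curve. By results 1 and 2, $\Sigma_\tau$ is irreducible.

\begin{lem}\label{move}
A good curve with $f$ finite can be deformed, without merging components, to a partial normalization of a nodal curve. The latter belongs to a connected equisingular family which has an arrangement as a limit.
\end{lem}
\begin{pf}
Deform each cusp to a node and each tacnode to two nodes. The locus where all the nodes persist has dimension $\sum((e+2)d_i+g_i-1)$, summed over the normalized components. By result 1 it dominates $\prod V_{d_i,g_i}$. General translates are transverse, so its general member has nodal image.

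The choices of a set of nodes of the image form a finite \'etale cover of a dense open subset of $\prod V_{d_i,g_i}$. Each component of this cover maps onto that subset. By Lemma \ref{good}, the closure of $V_{d_i,g_i}$ contains the nodal unions of $d_i$ lines. Let the image tend to a nodal union of $d$ lines. The chosen nodes tend to distinct nodes, and the partial normalizations tend to an arrangement.
\end{pf}

Suppose that a line $\ell$ is a component of a good nodal curve with $f$ finite. Smoothing the nodes off $\ell$ leads into some $\Sigma_\tau$, and we call $\tau$ the type of $\ell$.

\medskip\noindent{\bf Extensions of a class.}
Let $\nu\in N_{d,g}$. On an \'etale neighborhood of a point $C\in\mathcal M$ the universal curve has a section and is smooth as a variety. So $\nu$ extends to a line bundle on it. The divisors through $C$ with reducible general fiber are those along which a separating node persists. Therefore the multidegrees of two extensions on $C$ differ only by transfers of degree across separating nodes. If $\deg\nu=0$, there is an extension with degree zero on both sides of each separating node. It is unique up to pull backs from the base, and we call it {\em balanced}. It stays balanced at nearby points.

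We say that $\nu$ is {\em regular at $C$} if some extension, necessarily the balanced one, has degree zero on every component of $C$. This is an open condition. We say that $\nu$ is {\em regular} if it is regular at every arrangement.

Let $\mu(\tau)$ be the degree on $\ell$ of an extension of $\nu$ at a point of $\Sigma_\tau$. If all $k_i\ge2$, any extension may be used. Otherwise we define $\mu(\tau)$ only when $\deg\nu=0$, using the balanced extension. Since $\Sigma_\tau$ is irreducible, $\mu(\tau)$ depends only on $\tau$, and it is the degree on every line of type $\tau$. In particular, regularity at an arrangement depends only on its graph.

\begin{lem}\label{degrees}
Let $g\ge1$ and $\nu\in N_{d,g}$. There are integers $a,b$ such that $\nu-aK-bL$ is regular.
\end{lem}
\begin{pf}
Let $I$ be the set of $k$ with $2\le k\le e(d-1)$ and $0\le g+1-k\le p(d-1)$. It is an interval, with largest element $\min(g+1,e(d-1))$. For $k\in I$ write $\mu(k)$ for the value of $\mu$ on the one-term type $(d-1,g+1-k,k)$.

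{\em Step 1: $\mu(k)$ is an affine function of $k$.} Let $k-1,k+1\in I$, so that $0\le g-k\le p(d-1)-2$. In a general union of $d-1$ lines choose two nodes $q,q'$ whose normalization leaves the curve connected. If $e=1$ then $d-1\ge k+1\ge4$, and we choose them on four distinct lines. Let $C'$ be a connected partial normalization of genus $g-k$ in which $q$ and $q'$ are normalized.

A general line $\ell$ through $q$ and $q'$ is transverse to the other lines and contains no other node. Join $\ell$ to $C'$ by contracted components $R,R'$ at $q,q'$, and by nodes at $k-3$ further points. This is an arrangement with triple points, of genus $g$. Let an extension of $\nu$ have degrees $n,r,r'$ on $\ell,R,R'$. By smoothing nodes we can merge each of $R,R'$ either with $\ell$ or with $C'$. The four choices give
\[
\mu(k-1)=n,\qquad \mu(k)=n+r=n+r',\qquad \mu(k+1)=n+r+r' .
\]
So the second difference of $\mu$ vanishes.

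For $K$ we have $\mu(k)=k-2$, and for $L$ we have $\mu(k)=1$. After subtracting an integral combination of these, we may assume $\mu(k)=0$ on $I$. Take a graph containing a cycle through all the vertices (a double edge, if $d=2$). All its vertices have one-term types with $k\ge2$. Hence $\deg\nu=0$.

{\em Step 2: a move on graphs.} Let $G$ be the graph of an arrangement, with edges $vu$ and $vu'$, where $u,u'$ are distinct and not adjacent. Replace these two edges by a new vertex $w$ joined to $v,u,u'$. The result $\Gamma$ is the graph of an arrangement with one triple point. Let $n$ be the balanced multidegree on $\Gamma$. Smoothing the node $wv$ gives the graph $G$, with $n(w)$ added to the degree at $v$. Smoothing $wu$ gives
\[
G'=G-vu'+uu',
\]
with $n(w)$ added to the degree at $u$.

{\em Step 3: $\mu(\tau)=0$ if all $k_i\ge2$.} We use induction on the number $m$ of terms; let $m\ge2$. Build a graph $G$ with a vertex $v$ of type $\tau$, the components of $G-v$ being $G_1,\dots,G_m$. Choose $u\in G_1$ with $G_1-u$ connected or empty. We arrange that $v$ is joined to $u$, and also to $G_1-u$ if that is not empty. Let $u'\in G_2$ be adjacent to $v$, and apply the move.

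In both $G$ and $G'$ the vertex $u$ has valence at least two and connected complement; for $G'$ this uses $k_2\ge2$. Hence $n(u)=n(u)+n(w)=0$. In $G'$ the type of $v$ has $m-1$ terms, all with $k_i\ge2$, so $n(v)=0$. Thus $\mu(\tau)=n(v)+n(w)=0$.

{\em Step 4.} We prove regularity at $G$ by induction on the number of separating edges. If there is none, Step 3 applies to each vertex. Otherwise, as $g\ge1$, some vertex $v$ lies on a separating edge $vu$ and on a nonseparating edge $vu'$. Apply the move. The graph $G'$ has one separating edge fewer. So $n$ vanishes away from $u,w$, and $n(u)+n(w)=0$. The edge $wu$ separates $\Gamma$ and $n$ is balanced, so $n(u)=0$. Hence $n=0$, and $\nu$ is regular at $G$.
\end{pf}

\begin{defi}
{\rm A good curve is {\em rooted} at a component $\ell$ if $\ell$ maps isomorphically to a line, all singularities off $\ell$ are nodes, and each maximal connected contracted subcurve meets $\ell$ in exactly one point.}
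\end{defi}

\begin{lem}\label{regular}
A regular class is regular at every good curve with $f$ finite, and at every rooted curve.
\end{lem}
\begin{pf}
The first case follows from Lemma \ref{move}, because the balanced multidegree is constant in a connected family whose components do not merge.

Let $C$ be rooted at $\ell$. Merge all contracted components with $\ell$ by smoothing nodes. The first case shows that each noncontracted component other than $\ell$ has degree zero. For a contracted component $R$, let $Z_R$ be the contracted subtree formed by $R$ and the components beyond it, as seen from $\ell$. By stability $Z_R$ meets a noncontracted component $C_1\ne\ell$. Merge $Z_R$ with $C_1$, and the other contracted components with $\ell$. This shows that $Z_R$ has degree zero. As this holds for all $R$, each contracted component has degree zero, and then so has $\ell$.
\end{pf}

\section{Curves which contain a line}

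Our aim is now to prove that regular classes are zero. This is clear in genus $0$. In this section and the next we assume it for all degrees smaller than $d$, and we fix a regular $\nu\in N_{d,g}$ with $g\ge1$.

\begin{lem}\label{descent}
At each point of $\Sigma_\tau$, the restriction $\nu_i$ of $\nu$ to the normalization of $Y_i$ is trivial.
\end{lem}
\begin{pf}
We treat $\nu_1$, and may assume $g_1\ge1$. Fix $\ell=\{y=0\}$ and the pairs $(Y_i,E_i)$ for $i\ge2$. By Lemma \ref{regular}, $\nu_1(Y,E)$ is defined whenever $Y\in V_{d_1,g_1}$ is transverse to $\ell$ and different from these $Y_i$, and $E\subset Y\cap\ell$ is a set of $k_1$ points disjoint from these $E_i$. It is also defined, as a section of $\Pic^0$, near a general arrangement $C_0$ of degree $d_1$ and genus $g_1$ with any given graph.

It is enough to prove that $\nu_1(Y,E)$ does not depend on $E$. For then $\nu_1$ is a regular element of $N_{d_1,g_1}$, and so is zero. Translating $Y$ does not change its normalization. By result 2, it suffices to show that $\nu_1$ is locally constant under the translations $y\mapsto y+tq(x)$, $t\in\CC$. The pairs $(Y,E)$ form an irreducible variety, so we need only do this for $(Y,q)$ in a nonempty analytic open set.

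Take $C_0$ as above and $q$ general, and let $C_s$ be a smooth curve close to $C_0$. A point of $C_s$ is carried to $\ell$ by the translation $tq$ exactly when the function $-y/q$ has the value $t$ there. Let $X_s\to\PP^1$ be the smooth completion of the curve of pairs $(t,E)$, where $E$ consists of $k_1$ points in the fiber over $t$. Then $\nu_1$ defines
\[
\varphi_s:X_s\longrightarrow\Pic^0(C_s),
\]
and we must show that $\varphi_s$ is locally constant. In the same way we get an algebraic map $\varphi_0$ from $X_0$ to the torus $\Pic^0(C_0)$, defined away from a finite set $Z$ of values of $t$. We include in $Z$ the value $\infty$, the branch values of $-y/q$ on the lines, and its values at the nodes. By generality these values are distinct and the branching is simple.

Remove small discs around the points of $Z$. Over their complement, $(X_s,\varphi_s)$ is a small deformation of $(X_0,\varphi_0)$. Over each disc, $C_s\to\PP^1$ is trivial except for at most one double component. That component has one branch point, or two if it comes from a node of $C_0$. So the components of $X_s$ over the discs are discs and annuli. An annulus occurs when the disc belongs to a node of $C_0$ and $E$ contains a point of exactly one of its two branches.

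We claim that the coordinates of $\varphi_0$ have winding number zero around every puncture. If the corresponding loop bounds a disc in $X_s$, the pull backs of the invariant $1$-forms have period zero on it, and we let $s\to0$. Suppose that the loop bounds an annulus. As $t$ tends to the center of the disc, the node of $C_0$ moves onto $\ell$. The glued curves tend to a stable map in which a contracted $\PP^1$ joins $\ell$ to the two branches of that node. By generality all the other attaching points remain distinct and transverse. This limit is good by (\ref{test}), and is rooted at $\ell$. By Lemma \ref{regular}, $\varphi_0$ extends across the puncture. This proves the claim.

Thus the coordinates of $\varphi_0$ have no zeros or poles, and $\varphi_0$ is locally constant. For small $s$, the map $\varphi_s$ therefore sends each component over the complement of the discs into a small ball. Let $\alpha$ be the pull back to $X_s$ of an invariant holomorphic $1$-form. It is exact on these components, and hence also on the discs and annuli. Along each separating circle, two primitives differ by a constant and $\bar\alpha$ has period zero. Stokes' theorem gives $\int_{X_s}\alpha\wedge\bar\alpha=0$. So $\alpha=0$, as required.
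\end{pf}

\begin{lem}\label{trivial}
On a rooted curve $C$, the balanced extension of $\nu$ is trivial on the normalization of each component.
\end{lem}
\begin{pf}
Deform $C$ so that the nodes on $\ell$ persist, each tacnode on $\ell$ becomes two nodes, and the other nodes are smoothed. A general such deformation lies in some $\Sigma_\tau$. The subcurves complementary to the line form a family of nodal curves. By Lemma \ref{regular}, $\nu$ gives a section of its $\Pic^0$. This section vanishes generically by Lemma \ref{descent}, and hence everywhere. On $\ell\cong\PP^1$ the degree is zero.
\end{pf}

\section{Complete families in the Severi variety}

Let $Y_*\in V_{d,g}$ have $d$ distinct points over $x=\infty$. Give $x$ and $y$ the weights $1$ and $e$. The leading form of the equation of $Y_*$ is $\prod_j(y-c_jx^e)$, with distinct $c_j$. After changing the coordinate $y$ we may assume $c_1=0$. Let $A$ be the affine space of curves with this leading form. All its members are reduced. The action $(x,y)\mapsto(tx,t^ey)$ of $\CC^*$ induces an action on $A$ with positive weights. Put $\ell=\{y=0\}$ and $o=(0,0)$.

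On $A$ the coefficient $a_d$ is a polynomial of degree at most $ed-1$. It is zero exactly for the curves containing $\ell$. Let $W$ be an irreducible component through $Y_*$ of
\[
\{Y\in V_{d,g}\cap A\;:\;a_d(Y)\hbox{ lies in the $\CC^*$-orbit of }a_d(Y_*)\}.
\]
It is $\CC^*$-invariant. The orbit is a smooth curve in $\CC^{ed}$, so
\begin{equation}\label{dimW}
\dim W\ge (e+2)d+g-1-d-(ed-1)=d+g .
\end{equation}

We need to know which curves containing $\ell$ occur in $\overline W$ in codimension at most two. For $Y=\ell\cup Y'\in A$, let $C_i$ be the normalizations of the components of $Y'$, of degree $d_i$ and genus $g_i$. A {\em free contact} is a point of some $C_i$ which maps to $\ell\setminus\{o\}$; none lies over $\infty$. Let $s_i$ be the number of free contacts on $C_i$. Let $\kappa_i$ be the degree of the part of the ramification divisor of $C_i\to S$ which does not lie over $\ell$. Put
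\[
n(Y)=\sum_i(g_i-1+d_i+s_i),
\]
and consider the conditions
\begin{itemize}
\item[(a)] every $C_i$ is immersed, and the free contacts have distinct images;
\item[(b)] $\kappa_i<2d_i$ for all $i$.
\end{itemize}

\begin{lem}\label{count}
The curves $Y=\ell\cup Y'\in A$ with $n(Y)=n$ form a set of dimension at most $n$. Those for which (a) fails form a set of dimension at most $n-1$. Those for which (b) fails form a set of dimension at most $n-2$.
\end{lem}
\begin{pf}
These sets are constructible; take an irreducible subvariety of one of them. After shrinking and an \'etale base change, it is smooth and the $C_i$ form smooth families. We may assume that the points over $\ell$ and the ramification points form disjoint sections with constant multiplicities, each mapping to $o$ always or never. Lift a tangent vector locally to a vector field $v$ along $C_i$, tangent to these sections. The meromorphic form
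\[
\theta=\frac{v(x)\,dy-v(y)\,dx}{y}
\]
on $C_i$ does not depend on the lift. If it vanishes on all the $C_i$, then the derivative of the equation of $Y'$ vanishes on $Y'$. That derivative has degree less than $d-1$ in $y$, so it is zero. Thus the forms $\theta$ determine the tangent vector.

At a point over $\ell$, choose a coordinate $u$ with $y=u^m$ and a lift with $v(u)=0$. Then
\begin{equation}\label{theta}
\theta=m\,v(x)\,du/u .
\end{equation}
So $\theta$ has at most a simple pole at a free contact, and no pole over $o$. Over $\infty$ use $z=1/x$ and $w=y/x^e$, with $v(z)=0$. There $\theta=v(w)\,dz/(z^2w)$, and $w$ has the fixed value $c_j\ne0$ at $z=0$. So the pole is again at most simple. Hence $\theta\in H^0(K_{C_i}+D_i)$, where $D_i$ is the sum of the $d_i$ points over $\infty$ and the $s_i$ free contacts. This space has dimension $g_i-1+d_i+s_i$, which gives the first bound.

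Suppose that two free contacts have the same image. By (\ref{theta}) their residues satisfy a linear relation. It is a nontrivial condition, since the poles over $\infty$ allow arbitrary residues at the free contacts.

Suppose next that $C_i\to S$ is ramified at a point $q$, so that $d_i\ge2$. If $q$ is not a free contact, then $\theta$ vanishes at $q$. This is a nontrivial condition, since $K_{C_i}+D_i$ has no base points. If $q$ is a free contact, then $x$ has no linear term in $u$, so the coefficient of $u^0du$ in (\ref{theta}) vanishes. This is nontrivial because $K_{C_i}+D_i-q$ has no base points. The second bound follows.

Finally let $\kappa_i\ge2d_i$. Then $d_i\ge2$, and $g_i\ge1$ by the Riemann--Hurwitz formula for $x$. The form $\theta$ vanishes on a divisor of degree $\kappa_i\ge4$. If $\deg D_i\ge3$, then $K_{C_i}+D_i$ is very ample, so this imposes at least two conditions. If $\deg D_i=2$, then $\theta$ is a section of a bundle of degree at most $2g_i-4$. Such a bundle has at most $g_i-1$ independent sections, while $h^0(K_{C_i}+D_i)=g_i+1$.
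\end{pf}

\noindent{\bf Construction of a surface $X$.}
Let $B\subset A$ be the closure of the set of $Y=\ell\cup Y'$ such that $n(Y)\le d+g-3$, or $n(Y)=d+g-2$ and (a) fails, or $n(Y)=d+g-1$ and (b) fails. It is $\CC^*$-invariant, and $\dim B\le d+g-3$.

Let $A'\to A$ be the finite map of affine spaces which raises each coordinate to the power given by its weight. It is equivariant for the scalar action on $A'$. Let $W'$ be a component of the preimage of $\overline W$. By (\ref{dimW}), $\PP(W')$ has dimension at least $d+g-1\ge2$, and the preimage of $B$ in it has codimension at least three. So a general two-dimensional linear section $X\subset\PP(W')$ is irreducible and avoids that preimage.

Dividing by $\CC^*$, we get a projective family of curves $\mathcal Y\to X$. Locally on $X$ it is a family of members of $\overline W$. The class $\nu$ is constant along the $\CC^*$-orbits in $W$, because every morphism from $\CC^*$ to an abelian variety is constant. So $\nu$ descends to a dense open subset of $X$.

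Take a coefficient of the polynomial $a_d$ which is nonzero at $Y_*$. It defines a section of $\cO_X(r)$ for some $r>0$. Its divisor $D$ is supported exactly on the curves containing $\ell$.

By result 3 there are a smooth projective surface $X'$ and a generically finite surjection $X'\to X$ over which the normalizations extend in two ways: to a family $\cC$ of stable maps to $\mathcal Y$, and to a family $\cC^\flat$ of branchcurves. We may assume that $\pi:\cC\to X'$ has a section. Both total spaces are normal, because the base and the general fiber are smooth and all fibers are reduced curves. So $\cC^\flat$ is the normalization of $\mathcal Y\times_XX'$, and there is a morphism $\cC\to\cC^\flat$ with connected fibers. Let $D'$ be the pull back of $D$.

\begin{lem}\label{limits}
For every $z\in D'$, at least one of the fibers $C_z$, $C^\flat_z$ is a good curve rooted at $\ell$.
\end{lem}
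\begin{pf}
Let $Y=\ell\cup Y'$ be the image curve. We first show that in $C^\flat_z$ every free contact $q$ lies on the component $\ell$. Restrict $\cC^\flat$ to a general arc through $z$. Along the arc $a_d$ tends to zero inside one orbit, so all its roots tend to $x=0$. If $q$ were not on the component $\ell$, it would be an isolated zero of $y$ on $C_z^\flat$. This zero would persist on nearby fibers, giving roots of $a_d$ near $x(q)\neq0$, a contradiction.

Let $\delta$ be the total $\delta$-invariant of $C^\flat_z$, and $s=\sum s_i$. A point with $j$ branches has $\delta$-invariant at least $j-1$, so $\delta\ge s$. From $g=\delta+\sum(g_i-1)$ we get
\[
n(Y)=d+g-1-(\delta-s).
\]
Since $Y\notin B$, there are two cases.

{\em Case 1: $\delta=s$ and (b) holds.} The curves $C_z$ and $C^\flat_z$ have the same genus. So the positive-dimensional fibers of $C_z\to C_z^\flat$ are trees of rational curves. By stability they lie over images of free contacts, and each meets $\ell$ once.

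Let $\eta$ be a conormal form on $C_z$. On $C_i$ it has at most simple poles, at the free contacts. At a point where $y$ vanishes to order $m$, the ramification has order at most $m-1$. So the points over $\ell$ contribute at most $ed_i$ to the left side of (\ref{test}). The other points contribute $\kappa_i<2d_i$. Hence $\eta$ vanishes on all the $C_i$. On each tree it now has at most one simple pole, so it vanishes there. Then it has no poles on $\ell$, and so vanishes on $\ell$. Thus $C_z$ is good and rooted.

{\em Case 2: $\delta=s+1$ and (a) holds.} All branches of $C^\flat_z$ are smooth, and there are $s$ distinct two-branched points on $\ell$ at the free contacts. Either these are nodes and there is one further node, or one is a tacnode, the others are nodes, and there is no further singularity. At a tacnode $y$ vanishes to order at least two on the branch of $C_i$, since it vanishes identically on the other branch.

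So the poles of a conormal form at the free contacts of $C_i$ have total order at most $ed_i$. A further node adds less than $2d_i$, because $C_i$ can contain both its branches only if $d_i\ge2$. By (\ref{test}) the form vanishes on all the $C_i$, and then on $\ell$. Thus $C^\flat_z$ is good and rooted.
\end{pf}

\begin{lem}\label{torsion}
The class $\nu$ is torsion.
\end{lem}
\begin{pf}
Near each $z\in D'$, one of the two families is pulled back from $\mathcal M$. Pull back the balanced extension of $\nu$, and pull it back further along $\cC\to\cC^\flat$ if necessary. By Lemma \ref{regular} we obtain local sections of $\Pic^0(\cC/X')$. They agree generically, so they glue over a Zariski open set $U\supset D'$. Represent the resulting section by a line bundle $M$ on $\pi^{-1}(U)$, trivial along the section of $\pi$.

Let $F$ be the normalization of an irreducible component of the surface $\pi^{-1}(D')$. By Lemma \ref{trivial}, $M$ is trivial on the general fiber of the Stein factorization of $F\to D'$. So $M|_F$ is represented by a divisor supported in fibers. As $M$ has degree zero on every component of every fiber, $(M|_F)^2=0$. Therefore $M^2\cdot\pi^*D'=0$.

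Since $D$ is ample, the image of $X'\setminus U$ in $X$ is finite. Let $T$ be the pull back of a general member of $|\cO_X(r)|$. It is a smooth connected complete curve in $U$. All but finitely many members of the pencil spanned by $T$ and $D'$ lie in $U$. Hence
\[
M^2\cdot\pi^*T=M^2\cdot\pi^*D'=0 .
\]
On a resolution of $\pi^{-1}(T)$, the bundle $M$ thus has square zero and is orthogonal to the fiber. By the Hodge index theorem it is numerically a multiple of the fiber. It is trivial along a section, so it is numerically trivial.

Let $X^\circ\subset U$ be a dense open set, quasi-finite over $X$, over which $\pi$ is smooth. Put $\cC^\circ=\pi^{-1}(X^\circ)$. For general $T$, the map $\pi_1(T\cap X^\circ)\to\pi_1(X^\circ)$ is onto, by the Lefschetz theorem \cite[II.1.2]{GM}. So restriction to $T\cap X^\circ$ is injective on $H^1(X^\circ,R^1\pi_*\Q)$. In the Leray filtration, $c_1(M)$ therefore has zero image in $H^0(R^2\pi_*\Q)$ and in $H^1(R^1\pi_*\Q)$. It comes from the base, and the section shows that $c_1(M)=0$ in $H^2(\cC^\circ,\Q)$.

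Let $P$ be the Picard variety of a smooth projective compactification of $\cC^\circ$. The kernel of restriction to $\cC^\circ$ on $H^2$ is spanned by the boundary divisors. So a positive power of $M$ is the restriction of some $b\in P$. By the N\'eron property, the restriction homomorphism $P\times X^\circ\to\Pic^0(\cC^\circ/X^\circ)$ extends over a general point $z$ of a component of $D'$.

Let $P_0$ be the identity component of the kernel of the map from $P$ to the Jacobian of the normalization of $C_z$. By Lemma \ref{trivial}, a positive multiple of $b$ lies in $P_0$. The abelian variety $P_0$ maps into the torus of $\Pic^0(C_z)$, hence to zero. By rigidity it maps to zero in every fiber. So $\nu$ is torsion over $X$.

The locus where a nontorsion section of an abelian scheme takes torsion values is a countable union of proper closed subsets. Since $X$ was a general linear section, $\nu$ is torsion on $W$, and in particular at $Y_*$. Since $Y_*$ ranges over a dense open set, $\nu$ is torsion on $V_{d,g}$.
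\end{pf}

\section{The generators}

\begin{lem}\label{zero}
Every regular class $\nu\in N_{d,g}$ is zero.
\end{lem}
\begin{pf}
We use induction on $d$, and may assume $g\ge1$. By Lemma \ref{torsion}, $\nu$ is torsion. It is a section of $\Pic^0$ over the connected open set of nodal curves in $\mathcal M$ at which it is regular. A torsion section which vanishes at one point of this set vanishes everywhere.

Take $k=\min(g+1,e(d-1))$ and $\tau=(d-1,g+1-k,k)$. By Lemma \ref{descent}, on $\Sigma_\tau$ the class $\nu$ lies in the torus $(\CC^*)^{E_1}/\CC^*$ of gluing data. Being torsion, it is locally constant. By result 2 it is therefore invariant under all permutations of $E_1$. If $g\ge2$ then $k\ge3$. Each transposition then fixes a coordinate, so invariance forces all coordinates to be equal. Hence $\nu=0$.

If $g=1$ then $k=2$, and we get $2\nu=0$. Consider a Weierstrass curve $v^2=u^3+\alpha u+\beta$ with origin $O$, two sections of $\cO(dO)$ defining $x$, and a section $y$ of $\cO(edO)$. These data form a vector bundle over an open subset of the $(\alpha,\beta)$-plane, and it dominates $V_{d,1}$. The cubic $u^3+\alpha u+\beta$ has no root in a purely transcendental extension of $\CC(\alpha,\beta)$. So $\nu=0$.
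\end{pf}

\begin{theor}\label{main}
Let $e\ge1$ and $1\le g\le p(d)$. The group $N_{d,g}$ is generated by $K$ and $L$, and coincides with the Picard group of the generic normalized curve. It is freely generated by $K$ and $L$ if $d\ge3$ and $2\le g<p(d)$. In the other cases it is $\Z L$.

In particular, on the Severi variety of plane curves of any degree $d$ and any geometric genus $1\le g\le\binom{d-1}2$, every rational section of the relative Picard scheme has the form $\omega^{\otimes a}\otimes\cO(b)$ with $a,b\in\Z$.
\end{theor}
\begin{pf}
Generation follows from Lemmas \ref{degrees} and \ref{zero}. The Picard group of the generic curve injects into $N_{d,g}$ and contains $K$ and $L$.

If $d\ge3$ and $2\le g<p(d)$, the interval $I$ in Lemma \ref{degrees} has at least two elements. A relation $aK+bL=0$ gives $a(k-2)+b=0$ on $I$, so $a=b=0$. In the remaining cases $K=0$ if $g=1$, $K=(g-1)L$ if $d=2$, and $K=(ed-e-2)L$ if $g=p(d)$. For $e=1$, $V_{d,g}$ is dense and open in the plane Severi variety, and $L=\cO(1)$.
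\end{pf}

\begin{theor}\label{hurwitz}
Let $H_{d,g}$ be the Hurwitz scheme of simply branched covers $x:C\to\PP^1$ of degree $d\ge3$ and genus $g\ge1$. The group of rational sections of the relative Picard scheme over $H_{d,g}$ is generated by $K$ and $L=x^*\cO(1)$. For $g\ge2$ it is freely generated by them.
\end{theor}
\begin{pf}
Take $e$ with $ed>2g$ and $p(d)>g$. The pairs consisting of a cover and a section $y\in H^0(C,L^{\otimes e})$ form a vector bundle over $H_{d,g}$, of total dimension
\[
(2d+2g-2)+(ed-g+1)=(e+2)d+g-1 .
\]
For general $y$ the map $(x,y):C\to S$ is birational onto its image, and the image determines the pair. By result 1 this vector bundle is birational to $V_{d,g}$. So the group in question injects into $N_{d,g}$, and Theorem \ref{main} applies.
\end{pf}

The last part of the next statement is the analogue, for these families, of the integer $s_n=\gcd(2g-2,n+g-1)$ which governs the calculation in \cite{K2}. Its deduction from a Franchetta theorem follows the pattern of \cite{MR}.

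\begin{cor}
Let $C$ be the generic curve in Theorem \ref{main} or Theorem \ref{hurwitz}, over the function field $F$ of the base.
\begin{enumerate}
\item The greatest common divisor of the degrees of the closed points of $C$ is $\gcd(d,2g-2)$.
\item The Picard group of each power $C^m$ is generated by the diagonals and the pull backs of $K$ and $L$ from the factors.
\item There is a line bundle on $\Pic^n(C)\times_FC$ whose restriction to $[M]\times C$ is $M^{\otimes s}$, for all $M$, if and only if $\gcd(2g-2,\,n+g-1,\,d)$ divides $s$.
\end{enumerate}
\end{cor}
\begin{pf}
Part 1 is immediate. For the others we first show that the Jacobian $J$ has $\operatorname{End}_F(J)=\Z$. It suffices to treat $V_{d,g}$. Work near an arrangement whose graph contains a cycle through all the vertices. An endomorphism commutes with the Picard--Lefschetz transformation of each node, so each vanishing cycle is an eigenvector, with an integer eigenvalue. The cycles at one vertex satisfy a linear relation, and every proper subset of them is independent. So they have the same eigenvalue, and by connectedness all the cycles do. After subtracting this integer, the endomorphism kills a Lagrangian subspace of $H_1$, and hence is zero.

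A line bundle on $C^m$ defines an $F$-endomorphism of $J$ for each pair of factors. We remove these by twisting with diagonals. Over $\overline F$ the result is an external product of line bundles on the factors. These are unique, hence Galois invariant, hence combinations of $K$ and $L$. This proves 2.

Let $\mathcal P$ be the universal bundle over the Picard stack of degree $n$. For $Q=\cO,K,L$, scalars act on $\det R\Gamma(\mathcal P\otimes Q)$ with weight $\chi=n-g+1+\deg Q$. So $\mathcal P^{\otimes\chi}\otimes\det R\Gamma(\mathcal P\otimes Q)^{-1}$ descends to $\Pic^n(C)\times C$. This gives existence in 3.

Conversely, let a bundle as in 3 be given. The N\'eron--Severi class of its restriction to $\Pic^n(C)\times\{c\}$ is independent of $c$. So it is Galois invariant, and is an integral multiple of the theta class. The bundle just built from $Q=\cO$ restricts to the theta class. After changing $s$ by a multiple of $n-g+1$, we may thus assume that the class is zero. The bundle then defines an $F$-morphism $C\to J$ of the form $c\mapsto\pm(sc-M_0)$. Here $M_0$ is an $F$-point of $\Pic^s(C)$, so $\gcd(d,2g-2)$ divides $s$.
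\end{pf}

\begin{rem}
{\rm For $3\le d\le(g+1)/2$, the general $d$-gonal curve of genus $g$ has a single pencil of degree $d$ \cite{AC1}. By Theorem \ref{hurwitz}, the rational points of the Picard scheme of the generic curve over the $d$-gonal locus are freely generated by the canonical class and this pencil. The Mordell--Weil group of its Jacobian is infinite cyclic, with generator $(d/h)K-((2g-2)/h)L$, where $h=\gcd(d,2g-2)$.}
\end{rem}

\begin{rem}
{\rm The assumption $g\ge1$ is needed. In genus zero the Picard scheme has a rational point of degree one, and for even $d$ this is not a combination of $K$ and $L$.}
\end{rem}

\begin{thebibliography}{ACGH}
\bibitem[AK]{AK} V. Alexeev, A. Knutson, Complete moduli spaces of branchvarieties, J. Reine Angew. Math. 639 (2010).
\bibitem[AC1]{AC1} E. Arbarello, M. Cornalba, Footnotes to a paper of Beniamino Segre, Math. Ann. 256 (1981).
\bibitem[AC2]{AC2} E. Arbarello, M. Cornalba, The Picard groups of the moduli spaces of curves, Topology 26 (1987).
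\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, Geometry of Algebraic Curves I, Springer, 1985.
\bibitem[CH]{CH} L. Caporaso, J. Harris, Counting plane curves of any genus, Invent. Math. 131 (1998).
\bibitem[Ci]{Ci} C. Ciliberto, On rationally determined line bundles on a family of projective curves with general moduli, Duke Math. J. 55 (1987).
\bibitem[DS]{DS} T. Dedieu, E. Sernesi, Equigeneric and equisingular families of curves on surfaces, Publ. Mat. 61 (2017), arXiv:1410.4221.
\bibitem[DH]{DH} S. Diaz, J. Harris, Geometry of the Severi variety, Trans. Amer. Math. Soc. 309 (1988).
\bibitem[FP]{FP} W. Fulton, R. Pandharipande, Notes on stable maps and quantum cohomology, Proc. Sympos. Pure Math. 62, Part 2 (1997).
\bibitem[GV]{GV} S. Gorchinskiy, F. Viviani, Families of $n$-gonal curves with maximal variation of moduli, Le Matematiche 61 (2006).
\bibitem[GM]{GM} M. Goresky, R. MacPherson, Stratified Morse Theory, Springer, 1988.
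\bibitem[Har]{Har} J. Harer, The second homology group of the mapping class group of an orientable surface, Invent. Math. 72 (1983).
\bibitem[Ha]{Ha} J. Harris, On the Severi problem, Invent. Math. 84 (1986).
\bibitem[HM]{HM} J. Harris, I. Morrison, Moduli of Curves, Springer, 1998.
\bibitem[K1]{K1} A. Kouvidakis, The Picard group of the universal Picard varieties over the moduli space of curves, J. Differential Geom. 34 (1991).
\bibitem[K2]{K2} A. Kouvidakis, Picard groups of Hilbert schemes of curves, arXiv preprint, June 1993.
\bibitem[Me]{Me} N. Mestrano, Conjecture de Franchetta forte, Invent. Math. 87 (1987).
\bibitem[MR]{MR} N. Mestrano, S. Ramanan, Poincar\'e bundles for families of curves, J. Reine Angew. Math. 362 (1985).
\bibitem[Sc]{Sc} S. Schr\"oer, The strong Franchetta conjecture in arbitrary characteristics, Internat. J. Math. 14 (2003).
\bibitem[Ty]{Ty} I. Tyomkin, On Severi varieties on Hirzebruch surfaces, Int. Math. Res. Not. (2007).
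\bibitem[We]{We} H. Wen, The rational Picard group of simple Hurwitz spaces, arXiv:2611.37988.
\bibitem[Wo1]{Wo1} M. Woolf, Strong Franchetta conjecture for linear systems, arXiv:1402.2128.
\bibitem[Wo2]{Wo2} M. Woolf, Mordell--Weil groups of linear systems and the Hitchin fibration, arXiv:1706.09515.
\end{thebibliography}

\end{document}
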